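\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title{\bf Eulerian frames and Hamiltonian circles of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} Li proved that an infinite locally finite graph has a Hamiltonian circle if and only if some faithful spanning subgraph has a Hamiltonian curve and no end of degree greater than 3. We strengthen this criterion. The curve is replaced by a more general object, an Eulerian frame, and the degree bound by a weaker condition that even ends of infinite degree can satisfy. With the new criterion we prove that every sufficiently highly connected locally finite line graph has a Hamiltonian circle, which answers a question of Diestel. For graphs with countably many ends we prove Georgakopoulos's conjecture that the line graph of a 4-edge-connected graph has a Hamiltonian circle, and we extend Zhan's theorem on 7-connected line graphs.
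\end{minipage}
\end{center}

\section{Introduction}

All graphs below are locally finite, and undefined terms are as in \cite{Di16}. An \emph{end} of a graph $G$ is a maximal class of rays no two of which can be separated by finitely many vertices. Its \emph{degree} is the largest number of disjoint rays in it. Adding the ends to the 1-complex of a connected graph $G$ gives the Freudenthal compactification $|G|$. A \emph{Hamiltonian curve} is a closed curve in $|G|$ that passes through each vertex exactly once. If it also passes through each end exactly once, it is a \emph{Hamiltonian circle}. A subgraph is \emph{faithful} if inclusion induces a bijection from its ends to those of $G$.

Hamiltonian curves can be obtained from finite theorems: by a result of K\"undgen, Li and Thomassen \cite{KuLiTh}, one exists whenever every finite vertex set lies on a cycle. The difficulty is to avoid repeating ends. Li \cite{Li} achieved this by passing to a faithful spanning subgraph whose ends have degree at most 3, and so found Hamiltonian circles in several classes of prisms. Georgakopoulos \cite{Ge} had a different tool: a graph with a topological Euler tour has one that repeats no end.

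Line graphs are a natural test for such methods. Diestel \cite[Problem 4.16]{Di10} asked whether high enough connectivity forces a line graph to have a Hamiltonian circle. Georgakopoulos \cite{Ge} conjectured that $L(H)$ has one whenever $H$ is 4-edge-connected. Brewster and Funk \cite{BrFu} proved this for 6-edge-connected $H$ with finitely many ends, all of finite degree. The best result we know of is due to Lehner \cite{Le}, and covers 6-edge-connected $H$ with countably many ends.

We give a criterion that contains those of Li and Georgakopoulos (Theorem \ref{ThMain}), and apply it twice. For graphs with countably many ends we lower Lehner's 6 to the optimal value 4, and we also treat 7-connected line graphs (Theorem \ref{ThCountable}). With no assumption on the ends, we show that every $413140$-connected line graph has a Hamiltonian circle (Theorem \ref{ThHigh}). This answers Diestel's question. We have not tried to optimize the constant, and we do not settle Georgakopoulos's conjecture for graphs with uncountably many ends.

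Section 2 states the criterion and Section 3 proves it. Section 4 adapts it to line graphs. Sections 5 and 6 contain the two applications.

\section{Main Result}

Our starting point is the following theorem.

\begin{theorem}[Li \cite{Li}]\label{ThLi}
An infinite graph has a Hamiltonian circle if and only if it has a faithful spanning subgraph that has a Hamiltonian curve and whose ends all have degree at most 3.
\end{theorem}

One cannot simply raise the bound 3. Take disjoint double rays $(x_i)_{i\in\mathbb Z}$ and $(y_i)_{i\in\mathbb Z}$, and add the edges $x_{-i}x_i$, $x_iy_i$, $y_iy_{-i}$ for all even $i>0$. This graph has a single end, of degree 4. The two double rays form a Hamiltonian curve, and the vertices of degree 2 exclude a Hamiltonian circle.

Sums of sets will be symmetric differences, and $s+t$ stands for $\{s\}\triangle\{t\}$. For an edge set $B$, let $\partial B$ be the set of vertices of odd degree in $B$. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one endvertex in $X$. We call $X$ a \emph{region} if $\delta(X)$ is finite. The regions form a Boolean algebra. An end \emph{lives} in a region if its rays have tails there.

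A \emph{frame} of $G$ is a multigraph $M$, with loops allowed and without isolated vertices, such that $E(M)=V(G)$ and any two edges of $M$ with a common endvertex are adjacent in $G$. The vertices of $M$ are called \emph{nodes}. A region $X$ of $G$ is thus a set of edges of $M$, and $\partial X$ is a set of nodes. Let $N(X)$ be the set of nodes incident with $X$. The \emph{frontier} of $X$ is the finite set $\fr(X)=N(X)\cap N(V(G)\setminus X)$. The frame is \emph{Eulerian} if\\
(1) every node has even degree; and\\
(2) for every region $X\neq\emptyset,V(G)$, the frontier of $X$ is nonempty and $|\partial X|$ is even.

For nodes $s,t$ write $s\sim_Xt$ if $\partial B=s+t$ for some region $B\subseteq X$. This is an equivalence relation, since $\partial$ is additive. A region $X$ is \emph{linked} if $s\sim_Xt$ for all $s,t\in\fr(X)$. An end is \emph{tame} if, for every finite $S\subseteq V(G)$, it lives in a linked region disjoint from $S$.

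\begin{theorem}\label{ThMain}
The following are equivalent for an infinite graph $G$.\\
(1) $G$ has a Hamiltonian circle.\\
(2) $G$ has an Eulerian frame for which every end is tame.\\
(3) Some faithful spanning subgraph of $G$ has an Eulerian frame for which every end is tame.
\end{theorem}

Every subgraph as in Theorem \ref{ThLi} satisfies (3). Indeed, the edge set $C$ of a Hamiltonian curve is a 2-factor that meets every nonempty finite cut in a positive even number of edges. Take the edges of $C$ as nodes, and let each vertex join its two edges in $C$. This frame is 2-regular and Eulerian, and
\begin{equation}\label{EqCurve}
\fr(X)=\partial X=C\cap\delta(X)
\end{equation}
for every region $X$. So $X$ is linked if $|C\cap\delta(X)|=2$. Now let $\alpha$ be an end of degree at most 3, and let $S$ be finite and nonempty. By Menger's theorem we can delete at most three vertices so that the component containing $\alpha$ avoids $S$ and its neighbours. Add to this component each deleted vertex whose two edges in $C$ both lead into it. At most three edges of $C$, and hence exactly two, leave the resulting region. Thus $\alpha$ is tame.

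Tameness places no bound on the degree of an end. Let $M$ be any infinite connected graph whose finite cuts are all even, such as the square grid. Then $M$ is an Eulerian frame of $L(M)$, and finite paths in $M$ show that every end is tame. This case of Theorem \ref{ThMain} is the line graph form of the theorem of Georgakopoulos mentioned above.

The proof uses the following description of Hamiltonian circles.

\begin{theorem}[K\"undgen et al. \cite{KuLiTh}]\label{ThKLT}
A 2-factor $C$ of an infinite connected graph is the edge set of a Hamiltonian circle if and only if\\
(1) $C$ meets each nonempty finite cut in a positive even number of edges; and\\
(2) for all distinct $e,f\in C$, some finite cut meets $C$ in exactly $\{e,f\}$.
\end{theorem}

\section{Proof of Theorem \ref{ThMain}}

In the next two lemmas, $G$ has a fixed Eulerian frame for which all ends are tame, and $V=V(G)$. Note that $G$ is connected, because a component has empty frontier.

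A nonempty region is \emph{coherent} if it is not the union of two nonempty regions without a common node. Suppose a region $X\neq V$ is split into nonempty regions that pairwise have no common node. Each of them has a frontier node, which lies in $\fr(X)$, so there are at most $|\fr(X)|$ of them. Hence $X$ is a finite union of coherent regions that pairwise have no common node. We call these the \emph{pieces} of $X$.

\begin{lemma}\label{LeCoherent}
If $X\neq V$ is coherent, then $s\sim_Xt$ for all $s,t\in N(X)$.
\end{lemma}

\begin{proof}
Let $u,v\in X$ be incident with $s,t$, respectively. If a linked region $Y$ contains no endvertex of an edge in $\delta(X)$, then $Y\cap X$ and $Y\setminus X$ have no common node, so $Y\cap X$ is linked. Hence every end living in $X$ lives in a linked subregion of $X\setminus\{u,v\}$. Singletons are linked, and a region in which no end lives is finite. By compactness, $X$ is a union of nonempty linked regions $X_1,\ldots,X_n$, none contained in another, among which are $\{u\}$ and $\{v\}$. Let $\Lambda_i$ be the $\sim_X$-class containing $\fr(X_i)$.

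We first show that a class $\Lambda\neq\Lambda_j$ is contained in $N(X_j)$ or disjoint from it. Otherwise take $p\in\Lambda\cap N(X_j)$, $q\in\Lambda\setminus N(X_j)$ and a region $B\subseteq X$ with $\partial B=p+q$. As $p\notin\fr(X_j)$, the even set $\partial(B\cap X_j)$ consists of $p$ and an odd number of nodes of $\fr(X_j)$. Since $X_j$ is linked, adding suitable subregions of $X_j$ cancels all but one of the latter. So $p\in\Lambda_j$, a contradiction.

Suppose now that $\Lambda_i\neq\Lambda_j$. By the last paragraph, one of $X_j$ and $V\setminus X_j$ has no node in $\Lambda_i$. Call it $X_j^*$, and define $X_i^*$ symmetrically. Then
$$\fr(X_i^*\cap X_j^*)\subseteq\bigl(\fr(X_i)\cap N(X_j^*)\bigr)\cup\bigl(\fr(X_j)\cap N(X_i^*)\bigr)=\emptyset,$$
so $X_i^*\cap X_j^*=\emptyset$. Neither of $X_i,X_j$ contains the other, and their union is not $V$. This forces $X_i^*=X_i$ and $X_j^*=X_j$. So $X_i$ and $X_j$ are disjoint. They have no common node, since it would lie in both frontiers.

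As $X$ is coherent, it follows that all the $\Lambda_i$ coincide. Finally, $s$ is equivalent to a frontier node of $\{u\}$, and $t$ to one of $\{v\}$.
\end{proof}

An \emph{$(s,t)$-segment} is a region $X\neq V$ with $\partial X=s+t$ that is either empty, or coherent with $s,t\in N(X)$.

\begin{lemma}\label{LeSplit}
Let $X$ be an $(s,t)$-segment and $v\in X$. The nodes joined by $v$ can be named $x,y$ so that $X\setminus\{v\}$ is the disjoint union of an $(s,x)$-segment and a $(y,t)$-segment.
\end{lemma}

\begin{proof}
Every piece of $X'=X\setminus\{v\}$ shares a node with $v$. By Lemma \ref{LeCoherent} we can choose the names so that $s\sim_{X'}x$. Take a region $B_1\subseteq X'$ with $\partial B_1=s+x$. Then $B_2=X'\setminus B_1$ satisfies $\partial B_2=y+t$.

If $s\neq x$, then by parity one piece $X_1$ of $B_1$ has $\partial X_1=s+x$. If $s=x$, put $X_1=\emptyset$. Choose $X_2\subseteq B_2$ in the same way. Each remaining piece $R$ of $B_1$ or $B_2$ has $\partial R=\emptyset$. If $R$ has a node in $N(X_1)\cup\{x\}$, we may add it to $X_1$, which stays an $(s,x)$-segment. Likewise we may add $R$ to $X_2$ if it has a node in $N(X_2)\cup\{y\}$. Since $X$ is coherent, repeating this uses up all the remaining pieces.
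\end{proof}

We can now prove Theorem \ref{ThMain}.

\begin{proof}
(1) $\Rightarrow$ (2). Take the 2-regular frame of a Hamiltonian circle, and let $S$ be finite and nonempty. Deleting the edges at $S$ cuts the circle into finitely many arcs. By Theorem \ref{ThKLT}(2) the vertex set of each arc is a region, and by \eqref{EqCurve} it is linked. Every end lives in one of these regions that avoids $S$.

(2) $\Rightarrow$ (1). Let $V=\{v_1,v_2,\ldots\}$. At stage $n$ we have a cyclic sequence
$$w_1,X_1,w_2,X_2,\ldots,w_n,X_n$$
that partitions $V$, where $\{w_1,\ldots,w_n\}=\{v_1,\ldots,v_n\}$ are the \emph{placed} vertices. Each $w_i$ is oriented as an edge of the frame, and $X_i$ is a segment from the head of $w_i$ to the tail of $w_{i+1}$.

To start, let $v_1$ join $x$ and $y$. Each piece of $V\setminus\{v_1\}$ is incident with $x$ or $y$, and by parity the same piece is incident with both. So $V\setminus\{v_1\}$ is a $(y,x)$-segment. To pass to stage $n+1$, apply Lemma \ref{LeSplit} to the segment containing $v_{n+1}$.

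Let $C$ be the set of pairs $w_iw_{i+1}$ for which $X_i=\emptyset$ at some stage $n\geq3$. The vertices of such a pair share a node, so $C\subseteq E(G)$. Once all vertices sharing a node with $w$ are placed, both segments next to $w$ are empty. Hence $C$ is a 2-factor.

Given distinct $e,f\in C$, take a stage at which both have appeared. They cut the cyclic sequence into two complementary regions. These remain intervals at all later stages, so $e$ and $f$ are the only edges of $C$ between them.

Given a nonempty finite cut, take a stage $n\geq3$ at which all endvertices of its edges are placed. A nonempty segment $X_i$ is coherent, so it lies on one side of the cut. Both $w_i$ and $w_{i+1}$ have a neighbour in $X_i$, so they lie on that side too. Thus the cyclic sequence changes sides exactly at the edges of $C$ in the cut, and the number of these is positive and even. Theorem \ref{ThKLT} now gives (1).

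Finally, (2) trivially implies (3). If (3) holds, the subgraph has a Hamiltonian circle by what we have just shown. A Hamiltonian circle of a faithful spanning subgraph yields one of $G$ by \cite[Lemma 3.1]{Li}.
\end{proof}

\section{Frames of line graphs}

From now on graphs may have parallel edges; line graphs are simple. Let $H$ be an infinite connected graph. Fix a set $U\subseteq V(H)$ of \emph{terminals} that contains an endvertex of every edge. The terminals of every auxiliary graph below will have the same property. A vertex set is \emph{$k$-edge-connected} in a graph if no cut with fewer than $k$ edges separates two of its vertices.

A \emph{link} is a path between two distinct terminals with no terminal in its interior, so it has length 1 or 2. A set of edge-disjoint links can be viewed as a graph on the terminals. A \emph{unit} is an edge between two terminals, or the star formed by all edges at a non-terminal. It \emph{crosses} a partition if it has terminals in at least two parts. We need the hypergraph version of the tree packing theorem, applied to the hypergraph of units.

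\begin{theorem}[Frank et al. \cite{FrKiKr}]\label{ThFKK}
Suppose that every partition $\pi$ of the terminals of a finite graph is crossed by at least $m(|\pi|-1)$ units. Then there are links, taken from distinct units, that form $m$ edge-disjoint spanning trees on the terminals.
\end{theorem}

We combine this with the parity argument of Jaeger \cite{Ja}. Given two edge-disjoint spanning trees and an even vertex set $T$, one obtains a set $Z$ with $\partial Z=T$ by adding suitable edges of the second tree to the first.

A set $W\subseteq U$ is a \emph{zone} if only finitely many units have terminals in both $W$ and $U\setminus W$. Let $H_W$ consist of $W$ and the units whose terminals all lie in $W$. Only finitely many edges leave $H_W$, and each does so at a terminal. A \emph{partition} of a zone will mean a partition into finitely many nonempty zones. For a partition $\pi$ of $W$, let $e(\pi)$ be the number of units of $H_W$ that cross it. For $m\geq2$, a nonempty zone is \emph{$m$-solid} if $e(\pi)\geq m(|\pi|-1)$ for all its partitions $\pi$.

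\begin{lemma}\label{LeSolid}
Let $W$ be $m$-solid. Then $W$ is $m$-edge-connected in $H_W$, so $H_W$ is connected. Moreover, every partition of $W$ has a refinement into $m$-solid zones.
\end{lemma}

\begin{proof}
A finite cut of $H_W$ that separates terminals splits $W$ into two zones, and it contains an edge of each crossing unit. This proves the first assertion. For the second, choose a refinement $\pi$ that minimizes the non-negative integer $e(\pi)-m(|\pi|-1)$. Replacing a part by a partition $\rho$ of it changes this number by $e(\rho)-m(|\rho|-1)$, which is therefore non-negative.
\end{proof}

Let $\pi$ be a partition of a zone $W$ into 2-solid zones. A part is \emph{large} if it is not a singleton. Contracting $H_P$ to a terminal for each large part $P$ gives a finite graph $H_W/\pi$.

Let $T$ be a finite even set of terminals of a graph. A \emph{$T$-tour} is an edge set $Z$ such that, for every finite cut $\delta(X)$,\\
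(T1) $|Z\cap\delta(X)|\equiv|T\cap X|\pmod2$; and\\
(T2) $Z\cap\delta(X)\neq\emptyset$ if both sides contain terminals.\\
In particular $\partial Z=T$. In $H_W/\pi$ we read $T$ as the set of parts that meet $T$ in an odd number of vertices. Every $T$-tour of $H_W$ restricts to a $T$-tour of $H_W/\pi$.

\begin{lemma}\label{LeTour}
(1) Let $Z_0$ be a $T$-tour of $H_W/\pi$. For each large part $P$, the set $T_P=(T+\partial Z_0)\cap P$ is even, where $\partial$ is taken in $H$. If each $Z_P$ is a $T_P$-tour of $H_P$, then $Z=Z_0\cup\bigcup_PZ_P$ is a $T$-tour of $H_W$.\\
(2) If $W$ is 2-solid, then $H_W$ has a $T$-tour for every finite even $T\subseteq W$.
\end{lemma}

\begin{proof}
(1) The set $T_P$ is even by (T1) for $Z_0$. Condition (T1) for $Z$ is additive in $X$. It holds when $X$ is an uncontracted vertex and when $X\subseteq V(H_P)$, so it holds in general. Suppose a finite cut avoids $Z$. Then no large part $P$ is split by it. Moving each $H_P$ to the side of $P$ gives a cut of $H_W/\pi$ that avoids $Z_0$. So all terminals lie on one side.

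(2) By compactness it suffices to satisfy (T1) and (T2) for finitely many given cuts. Use Lemma \ref{LeSolid} to choose $\pi$ so that all terminals of units with an edge in these cuts are singletons. The given cuts are then cuts of $H_W/\pi$. This graph has a $T$-tour by Theorem \ref{ThFKK} and the parity argument.
\end{proof}

A set $B\subseteq E(H)$ is a region of $L(H)$ exactly when only finitely many vertices are incident with both $B$ and its complement. We call these vertices \emph{mixed}. Given a tour $Z$, a zone $W$ and $a,b\in W$, a \emph{witness} for $(W,a,b)$ is a region $B\subseteq E(H_W)$ of $L(H)$ with $\partial(B\cap Z)=a+b$. A 2-solid zone $W$ is \emph{flexible} if, for all finite even $T\subseteq W$ and all $a,b\in W$, some $T$-tour of $H_W$ has a witness for $(W,a,b)$. Singletons are flexible.

\begin{lemma}\label{LeWitness}
In Lemma \ref{LeTour}(1), suppose that $Z_0$ contains a path $Q$ of $H_W/\pi$ from the part containing $a$ to the part containing $b$, and that all parts on $Q$ are flexible. Then the $Z_P$ can be chosen so that $Z$ has a witness for $(W,a,b)$.
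\end{lemma}

\begin{proof}
Let $Q$ enter a large part $P$ at $a_P$ and leave it at $b_P$, where we regard $Q$ as starting at $a$ and stopping at $b$. Choose $Z_P$ with a witness $B_P$ for $(P,a_P,b_P)$. For the other large parts use Lemma \ref{LeTour}(2). Then $E(Q)\cup\bigcup B_P$ is a witness for $(W,a,b)$.
\end{proof}

\begin{lemma}\label{LeFrame}
Let $m\geq2$. If $U$ is $m$-solid and every $m$-solid zone is flexible, then $L(H)$ has a Hamiltonian circle.
\end{lemma}

\begin{proof}
Enumerate $U$. We construct successively finer partitions $\pi_n$ of $U$ into $m$-solid zones, together with $\emptyset$-tours $Z_n$ of $H$. For every $W\in\pi_0\cup\cdots\cup\pi_n$, the set $Z_n\cap E(H_W)$ will be a tour of $H_W$. Start with $\pi_0=\{U\}$ and Lemma \ref{LeTour}(2). A \emph{task} is a triple $(W,a,b)$ with $W$ in some $\pi_n$ and $a,b\in W$. Each step creates countably many tasks, so we can arrange that every task is treated at some later step.

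Suppose that step $n+1$ treats $(W,a,b)$. Refine $\pi_n$ to $\pi_{n+1}$ so that the first $n+1$ terminals are singletons, as are all terminals equal or adjacent to a mixed vertex of an earlier witness. Keep $Z_n$ on $H/\pi_{n+1}$. For each large $P\in\pi_{n+1}$, replace $Z_n\cap E(H_P)$ by a tour of $H_P$ with the same vertices of odd degree. By Lemma \ref{LeTour} this preserves all the tour properties. The restriction of $Z_n$ to the quotient of $H_W$ connects the terminals of that quotient. So by Lemma \ref{LeWitness} we can choose the replacements to give a witness for $(W,a,b)$. Earlier witnesses remain valid, because each of them contains all or none of the edges of each such $H_P$.

Every edge is changed only finitely often. So the $Z_n$ converge to an $\emptyset$-tour $Z$ that has a witness for every task. Define a frame $M$ of $L(H)$ as follows. Its nodes are the vertices incident with $Z$, which include all terminals. The edges of $Z$ keep their endvertices, and every other edge of $H$ becomes a loop at one of its terminals. All nodes have even degree.

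Let $B\neq\emptyset,E(H)$ be a region of $L(H)$, and let $X$ be the set of vertices all of whose edges lie in $B$. Summing degrees in $B\cap Z$ over the mixed vertices gives $|\partial(B\cap Z)|\equiv|Z\cap\delta(X)|\equiv0\pmod2$. If $\fr(B)$ were empty, then $\delta(X\cup N(B))$ would be a finite cut of $H$ that separates terminals and avoids $Z$. Hence $M$ is Eulerian.

Given a finite $S\subseteq E(H)$, choose $n$ so that the terminals incident with $S$ are singletons of $\pi_n$. The regions $E(H_W)$, for large $W\in\pi_n$, avoid $S$ and cover all but finitely many edges. Their frontier nodes lie in $W$, so the witnesses show that they are linked. Thus every end is tame, and Theorem \ref{ThMain} applies.
\end{proof}

\section{Line graphs with countably many ends}

For finite $H$, the line graph $L(H)$ is Hamiltonian if $H$ is 4-edge-connected (see \cite{Ca}), and also if $L(H)$ is 7-connected (Zhan \cite{Zh}). The value 4 is optimal, as one sees by replacing each vertex of the Petersen graph with a triangle. Both results extend as follows.

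\begin{theorem}\label{ThCountable}
Let $H$ be an infinite connected graph with at most countably many ends. If $H$ is 4-edge-connected or $L(H)$ is 7-connected, then $L(H)$ has a Hamiltonian circle.
\end{theorem}

Like Lehner \cite{Le}, we deal with one end at a time and look for paths that bypass it. His bypasses lie in the union of two spanning trees. We find them inside a single tree.

Let $H$ be as in the theorem, and let $U$ be the set of vertices of degree at least 3. Every edge has an endvertex in $U$, and every unit has at most two terminals. For a zone $P$, let $d(P)$ be the number of units between $P$ and $U\setminus P$. The first lemma is a count of the kind used for Zhan's theorem.

\begin{lemma}\label{LeCount}
If $\pi$ is a partition of $U$ and $R\in\pi$ is infinite, then $e(\pi)\geq2(|\pi|-1)+d(R)/3$. In particular, $U$ is 2-solid.
\end{lemma}

\begin{proof}
We have $2e(\pi)=\sum_{P\in\pi}d(P)$, which settles the 4-edge-connected case. Let $L(H)$ be 7-connected. Since $H_R$ has an edge, $d(P)\geq7$ for every zone $P\subseteq U\setminus R$ such that $H_P$ has an edge. It follows that $d(P)\geq3$ for all parts $P\neq R$. It also follows that $d(P)+d(P')\geq9$ whenever a unit joins two parts $P,P'\neq R$.

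Give each part $P$ the charge $d(P)$. Let each part $P\neq R$ with $d(P)=3$ take $1/3$ along each of its three units. Afterwards $R$ has charge at least $2d(R)/3$, and every other part has charge at least 4.
\end{proof}

We use the base packing theorem of Edmonds and Fulkerson \cite{EdFu}. It says that two matroids on $E$, with rank functions $r_1,r_2$, have disjoint bases if and only if $|E\setminus E'|\geq\sum_i(r_i(E)-r_i(E'))$ for all $E'\subseteq E$.

\begin{lemma}\label{LeBypass}
Let $J$ be a finite digraph with a vertex $r$ such that at least two arcs leave every nonempty subset of $V(J)\setminus\{r\}$. Suppose that $J-r$ has directed paths from $a$ and from $b$ to a common vertex $x$. Then the underlying graph has two edge-disjoint spanning trees, the first of which contains an $a$--$b$ path avoiding $r$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices that reach $x$ in $J-r$. Every arc entering $Y$ starts at $r$. So $J-Y$ still satisfies the hypothesis on leaving arcs, and it has two edge-disjoint spanning trees by Theorem \ref{ThFKK}. Contract $J-Y$ to $r$, and let $E$ be the remaining edge set. Let $M_2$ be the cycle matroid on $E$. Let $M_1$ be the matroid whose bases consist of a spanning tree of $J[Y]$ and one edge at $r$. It suffices to find disjoint bases.

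Let $E'\subseteq E$, and consider the components of the graph formed by $E'$ on $Y$. Suppose that $c$ of them are joined to $r$ by an edge of $E'$ and $q$ are not. Then
$$\sum_i(r_i(E)-r_i(E'))=2q+\max\{c-1,0\}.$$
Two arcs leave each of the $q$ components. Each of the $c$ components that does not contain $x$ sends an arc to another component. All these arcs are distinct and lie outside $E'$.
\end{proof}

We say that an end of $H$ lives in a zone $W$ if it lives in $V(H_W)$. The sets of ends living in zones form a basis of open and closed sets for the compact space of ends. An end is \emph{bad} if every zone in which it lives contains a 2-solid zone that is not flexible. The bad ends form a closed set.

\begin{lemma}\label{LeOneBad}
If at most one bad end lives in a 2-solid zone $W$, then $W$ is flexible.
\end{lemma}

\begin{proof}
Suppose first that no bad end lives in $W$. By compactness, all but finitely many vertices of $W$ are covered by finitely many zones whose 2-solid subzones are all flexible. By Lemma \ref{LeSolid}, $W$ has a partition into flexible zones. Lemmas \ref{LeTour}(2) and \ref{LeWitness} show that $W$ is flexible.

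Now let $\omega$ be the only bad end living in $W$, and let $T,a,b$ be given. Let $H^\circ$ be the graph on $W$ whose edges are the units of $H_W$ with two terminals. Put $n=3d(W)$ and $S_0=\{a,b\}$. Given $S_i$, let $C_i$ be the component of $H^\circ-S_i$ in which $\omega$ lives. Choose a finite connected set $K_i\subseteq C_i$ containing all neighbours of $S_i$ in $C_i$, and put $S_{i+1}=S_i\cup K_i$. The sets $K_0,\ldots,K_n$ are disjoint, and each meets every path from $\{a,b\}$ to $C_{n+1}$.

By Lemma \ref{LeSolid}, $\omega$ lives in a 2-solid zone $r\subseteq C_{n+1}$. Among the partitions $\pi$ of $W$ that have $r$ as a part, choose one minimizing first $e(\pi)-2|\pi|$ and then $|\pi|$. Its parts are 2-solid, and those other than $r$ are flexible by the first paragraph. Let $J$ be the graph obtained from $H^\circ$ by contracting the parts. By the choice of $\pi$, any $j\geq1$ vertices of $J-r$ span at most $2(j-1)$ edges.

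Since $J$ has two edge-disjoint spanning trees, it has an orientation in which every vertex other than $r$ has out-degree at least 2. In any such orientation, at least $2j-2(j-1)=2$ arcs leave each set of $j\geq1$ vertices of $J-r$. Let $D_a$ and $D_b$ be the sets reachable in $J-r$ from the parts containing $a$ and $b$. Choose the orientation so that $|D_a|$ is largest. We claim that
\begin{equation}\label{EqFew}
\text{at most $n$ edges of $J-r$ have exactly one endvertex in $D_a$.}
\end{equation}

Such an edge is an arc $yx$ with $y\notin D_a$ and $x\in D_a$. Let $I$ be the set of vertices that reach some such $y$ in $J-r$. Then $I\cap D_a=\emptyset$. Suppose that an arc goes from $r$ to $I$, or that a vertex of $I$ has out-degree greater than 2. Reverse a directed path from $r$, or from that vertex, to a suitable $y$, and reverse $yx$ as well. The out-degree condition survives and $D_a$ grows, a contradiction. So no arc enters $I$, and exactly $2|I|$ edges of $J$ are incident with $I$. Apply Lemma \ref{LeCount} to the partition of $U$ into the members of $I$ and the remainder $R$. It gives $2|I|+d(W)\geq2|I|+d(R)/3$, so $d(R)\leq n$. This proves \eqref{EqFew}.

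Both $D_a$ and $D_b$ send arcs to $r$. Hence each $K_i$ meets a part in $D_a$ and a part in $D_b$. If $D_a$ and $D_b$ were disjoint, each of the $n+1$ sets $K_i$ would span an edge counted in \eqref{EqFew}. So $D_a\cap D_b\neq\emptyset$. By Lemma \ref{LeBypass} and the parity argument, $H_W/\pi$ has a $T$-tour containing a path that joins the parts of $a$ and $b$ and avoids $r$. Lemma \ref{LeWitness} finishes the proof.
\end{proof}

We can now prove Theorem \ref{ThCountable}.

\begin{proof}
Suppose that there is a bad end. The bad ends form a countable compact Hausdorff space, which has an isolated point. So some zone contains exactly one bad end. By Lemma \ref{LeOneBad}, all 2-solid subzones of this zone are flexible, contrary to the definition of a bad end. Hence there is no bad end, and the theorem follows from Lemmas \ref{LeCount}, \ref{LeOneBad} and \ref{LeFrame}.
\end{proof}

\section{Highly connected line graphs}

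Aharoni and Thomassen \cite{AhTh} constructed graphs of arbitrarily high edge-connectivity that do not have two edge-disjoint spanning trees. So Lehner's route through spanning tree packings is closed when there are uncountably many ends. Theorem \ref{ThMain} still applies, because a witness need not be a finite path.

\begin{theorem}\label{ThHigh}
Let $H$ be an infinite connected graph. If $L(H)$ is $413140$-connected or $H$ is $908$-edge-connected, then $L(H)$ has a Hamiltonian circle.
\end{theorem}

We use three more results on finite graphs.

\begin{theorem}[Mader \cite{Ma78}]\label{ThSplit}
Let $z$ be a vertex of a finite connected graph that has degree at least 4, has at least two neighbours, and is incident with no bridge. Then some two edges $yz,zy'$ can be replaced by an edge $yy'$ without changing the local edge-connectivity of any two vertices other than $z$.
\end{theorem}

\begin{theorem}[Okamura \cite{Ok}, Mader \cite{Ma85}]\label{ThPath}
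Let $A$ be a $k$-edge-connected vertex set in a finite graph $J$, where $k\geq4$, and let $a,b\in A$. Then there is an $a$--$b$ path $Q$ such that $A$ is $(k-2)$-edge-connected in $J-E(Q)$.
\end{theorem}

\begin{theorem}[Singh and Lau \cite{SiLa}]\label{ThSL}
A finite graph that is the union of $p$ edge-disjoint spanning trees has a spanning tree in which each vertex $v$ has degree at most $\lceil\deg(v)/p\rceil+1$.
\end{theorem}

The last statement is their rounding theorem, applied to the average of the $p$ trees.

Let $J$ be a graph with terminal set $W$. For disjoint $P,R\subseteq W$ put
$$\lambda(P,R)=|E(P,R)|+\sum_{z\notin W}\min\{|E(z,P)|,|E(z,R)|\}.$$
This is the largest number of edge-disjoint links between $P$ and $R$. The number $d(P)=\lambda(P,W\setminus P)$ is the least size of a cut separating $P$ from $W\setminus P$. For disjoint $P_1,P_2,R$, a term-by-term comparison gives
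\begin{align}
\lambda(P_1,P_2\cup R)&\leq\lambda(P_1,P_2)+\lambda(P_1,R),\label{EqSub}\\
\lambda(P_1,P_2\cup R)+\lambda(P_2,P_1\cup R)&\leq\lambda(P_1\cup P_2,R)+2\lambda(P_1,P_2).\label{EqTwo}
\end{align}
Let $J\langle P\rangle$ consist of $P$, the edges inside $P$, and the edges between $P$ and non-terminals. We call $P$ \emph{$c$-dense} if it is $c$-edge-connected in $J\langle P\rangle$. Equivalently, $\lambda(P_1,P_2)\geq c$ whenever $P$ is split into two nonempty sets $P_1,P_2$.

\subsection{From a few paths to covering trails}

\begin{lemma}\label{LeLinks}
Suppose that the terminals of a finite graph are $6p$-edge-connected, where $p\geq1$, and let $T$ be an even set of terminals. Then some edge-disjoint links form a connected graph on the terminals whose set of odd vertices is $T$. They can be chosen so that at most 9 of them end at any terminal $v$ with $d(\{v\})\leq6p+1$.
\end{lemma}

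\begin{proof}
Apply Theorem \ref{ThSplit} repeatedly at non-terminals, discarding loops and non-terminals with fewer than two neighbours. In the end all non-terminals have degree at most 3, and each new edge represents a link. In a partition of the terminals into at least two parts, every part now meets at least $6p$ crossing units, and every unit meets at most three parts. So Theorem \ref{ThFKK} gives $2p$ spanning trees made of edge-disjoint links.

Split these trees into two groups of $p$, and apply Theorem \ref{ThSL} to each group. If $d(\{v\})\leq6p+1$, the degrees $d_1,d_2$ of $v$ in the two groups satisfy $d_1+d_2\leq6p+1$. Hence $\lceil d_1/p\rceil+\lceil d_2/p\rceil+2\leq9$. Now apply the parity argument to the two resulting trees.
\end{proof}

The beads in the next proof play the role that collapsible subgraphs play in Catlin's reduction method \cite{Ca}.

\begin{lemma}\label{LeTrails}
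Let $J$ be a finite graph whose terminals are 214-edge-connected, and let $D$ be a set of terminals. Let $Q_1,\ldots,Q_h$, where $1\leq h\leq8$, be edge-disjoint, possibly trivial, paths in $J-D$ whose endvertices are terminals. Then there are edge-disjoint trails $Q_1',\ldots,Q_h'$ with the same endvertices such that every terminal lies on at least one of them, and every vertex of $D$ on exactly one.
\end{lemma}

\begin{proof}
A \emph{bead} is a subgraph with at least one terminal, in which the terminals are 8-edge-connected and every non-terminal has degree at least 2. Any two vertices $x,y$ of a bead, possibly equal, are joined in it by a trail through all its terminals. To see this, reserve a first edge if $x$ is a non-terminal, and a different last edge if $y$ is one. Apply Lemma \ref{LeLinks} with $p=1$ to the rest of the bead, and take an Euler trail.

A \emph{chain} from $s$ to $t$ is a sequence $K_0,L_1,K_1,\ldots,L_n,K_n$ of edge-disjoint subgraphs, called its \emph{members}. Here the $K_j$ are beads, $s\in K_0$ and $t\in K_n$. Each \emph{joint} $L_j$ is a possibly trivial path from a vertex of $K_{j-1}$ to a vertex of $K_j$ with no terminal in its interior. So a joint has at most two edges. A \emph{system} consists of $h$ edge-disjoint chains, the $i$th joining the endvertices of $Q_i$, such that no vertex of $D$ lies on two of them.

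The paths $Q_i$ form a system whose beads are single terminals. Choose a system with the fewest joints and, subject to this, covering the most terminals. It suffices to show that it covers all terminals.

Suppose that the set $R$ of uncovered terminals is nonempty. No edge at $R$ is used by the system. Choose a minimal nonempty $P\subseteq R$ with $\lambda(P,R\setminus P)\leq13$. If $P$ is split into nonempty sets $P_1,P_2$, then \eqref{EqTwo} gives $28\leq13+2\lambda(P_1,P_2)$. So $P$ is 8-dense, and deleting the non-terminals of degree 1 from $J\langle P\rangle$ leaves a bead $K$.

By \eqref{EqSub}, there are $214-13=201$ edge-disjoint links from $P$ to covered terminals. Only the last edge of such a link can be used by the system. If it is used, assign the link to the member containing that edge. Otherwise assign the link to a bead containing its last vertex.

A joint receives at most 2 links. A bead receives at most 7. Otherwise its union with $K$ and eight of these links would be a bead, and we could cover more terminals with the same joints.

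Suppose that two links are assigned to members of one chain, and that the stretch between these members, both included, contains at least three joints. Let $L_i$ and $L_j$ be the first and last of these joints. One of the links is assigned to $K_{i-1}$ or $L_i$. Its union with $L_i$ contains a path from $K_{i-1}$ to $K$ with no terminal in its interior, no edge in $K$, and no used edge outside $L_i$. In the same way, the other link and $L_j$ give a path from $K$ to $K_j$, edge-disjoint from the first. Replace $L_i,K_i,\ldots,L_j$ by these two paths with $K$ between them. The only new terminals on the chain are those of $P$. So we obtain a system with fewer joints, a contradiction.

Hence at most three beads and two joints of each chain receive links. There are therefore at most $8(3\cdot7+2\cdot2)=200$ links, a contradiction.
\end{proof}

\subsection{From a path to a sequence of clusters}

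Put $k=450$ and $m=k+4$. In this subsection $W$ is an $m$-solid zone, $A\subseteq W$ is finite, and $a,b\in A$ are distinct. We evaluate $\lambda$ and density in $H_W$.

By Lemma \ref{LeSolid} and Menger's theorem, $A$ is $m$-edge-connected in a finite subgraph of $H_W$. By Theorem \ref{ThPath}, there is an $a$--$b$ path $Q$ such that $A$ is $k$-edge-connected in $H_W-E(Q)$. Deleting $E(Q)$ may still cut off other terminals. We therefore delete only part of $Q$ and bridge the gaps by dense sets.

The terminals divide $Q$ into links $\ell_1,\ldots,\ell_q$. For a set $F$ of these links, let $d_F$ be the function $d$ of the graph $H_W-E(F)$. A link $\ell$ of $Q$ \emph{touches} a set $P\subseteq W$ if it has an endvertex in $P$, or if it has a middle vertex $z$ and more than half of the edges at $z$ outside $\ell$ go to $P$. By the formula for $\lambda$, adding $\ell$ to $F$ lowers $d_F(P)$ by at most 2, and does not lower it unless $\ell$ touches $P$.

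A \emph{state} is a pair $(F,\mathcal P)$ with the following properties. The set $F$ consists of links of $Q$ and contains $\ell_1$. The family $\mathcal P$ divides $W$ into disjoint \emph{classes}, all of them singletons except for finitely many \emph{clusters}. Moreover:\\
(S1) $d_F(P)\geq k$ for every union $P\neq\emptyset,W$ of classes;\\
(S2) every cluster $P$ avoids $A$, is $(k/2)$-dense, and has $d_F(P)\leq k+1$; and\\
(S3) $F$ lies in one component of the \emph{touching graph}, the bipartite graph that joins each link of $F$ to the classes it touches.\\
By (S2), every cluster is a zone.

\begin{lemma}\label{LeState}
There is a state $(F,\mathcal P)$ with $\ell_q\in F$.
\end{lemma}

\begin{proof}
A \emph{run} is a sequence of states $(F_1,\mathcal P_1),\ldots,(F_j,\mathcal P_j)$ of the following kind. We have $F_1=\{\ell_1\}$, and $\mathcal P_1$ consists of singletons. Each $F_{i+1}$ is $F_i$ with one more link, and each class of $\mathcal P_{i+1}$ is a union of classes of $\mathcal P_i$. We show by induction on $t$ that some run has $\ell_t\in F_j\subseteq\{\ell_1,\ldots,\ell_t\}$. The case $t=1$ is clear.

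Take such a run for some $t<q$, and put $\ell=\ell_{t+1}$. Let $i$ be the largest index for which $(F_i\cup\{\ell\},\mathcal P_i)$ satisfies (S1). It exists because $m=k+4$. Put $F'=F_i\cup\{\ell\}$. If $i=j$, we append $(F',\mathcal P_j)$ to the run. This is a state, as $\ell_t$ and $\ell$ share an endvertex.

Let $i<j$. Then some union $P\neq\emptyset,W$ of classes of $\mathcal P_{i+1}$ has $d_{F_{i+1}\cup\{\ell\}}(P)<k$. By the choice of $Q$, the set $P$ does not split $A$. Passing to its complement if necessary, we may assume that $P\cap A=\emptyset$. Since $d_{F_{i+1}}(P)\geq k$, the link $\ell$ touches $P$. Also
$$d_{F'}(P)\leq k+1<m-2\leq d_{\{\ell\}}(P),$$
so some link of $F_i$ touches $P$.

Obtain $\mathcal P'$ from $\mathcal P_i$ by merging the classes inside $P$. Then $(F',\mathcal P')$ satisfies (S1) and (S3), and for (S2) only the density of $P$ remains to be checked. Split $P$ into nonempty sets $P_1,P_2$. If this splits a cluster of $\mathcal P_i$, then $\lambda(P_1,P_2)\geq k/2$ by the density of that cluster. Otherwise (S1) and \eqref{EqTwo}, applied in $H_W-E(F')$, give $2k\leq k+1+2\lambda(P_1,P_2)$. As $k$ is even, again $\lambda(P_1,P_2)\geq k/2$. So the first $i$ states, followed by $(F',\mathcal P')$, form the required run.
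\end{proof}

\subsection{Proof of Theorem \ref{ThHigh}}

We keep $k=450$ and $m=454$.

\begin{lemma}\label{LeFlexible}
Every $m$-solid zone $W$ is flexible.
\end{lemma}

\begin{proof}
Let $T,a,b$ be given. By Lemma \ref{LeTour}(2) we may assume that $a\neq b$. Put $A=T\cup\{a,b\}$, and take $Q$ and $(F,\mathcal P)$ as in Lemma \ref{LeState}. In a finite quotient of $H_W$ we shall construct a blue $a$--$b$ trail and a red subgraph that share no edge and no contracted vertex.

\emph{The blue links.} The touching graph contains a path from $\{a\}$ to $\{b\}$. Let $\ell\in F$ lie on this path between the classes $P$ and $P'$. If both classes contain an endvertex of $\ell$, colour $\ell$ blue. Otherwise one of them, say $P'$, contains no endvertex of $\ell$, and so receives more than half of the other edges at the middle vertex $z$. Then $P$ contains an endvertex of $\ell$. We colour blue a link formed by an edge of $\ell$ from $P$ to $z$ and an edge from $z$ to $P'$. Because of the strict majority, deleting this extra edge does not change $d_F$ on any union of classes.

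Let $H'$ arise from $H_W$ by deleting $E(F)$ and all blue edges. Then (S1) and the bound $k+1$ in (S2) hold in $H'$.

\emph{The quotient.} For a cluster $P$, let $A_P$ be the finite set of vertices of $P$ that lie in a unit of $H_W$ with a terminal outside $P$. Choose a finite subgraph $Y_P$ of $H_W\langle P\rangle$ in which $A_P$ is 225-edge-connected. By Lemma \ref{LeSolid}, $W$ has a partition $\pi$ into $m$-solid zones such that every cluster is a union of parts. We also require the following terminals to be singletons: those in $A$, those in the graphs $Y_P$, and those of units with an edge in $Q$. Let $J=H_W/\pi$, and let $D$ be its set of contracted vertices. The path $Q$, the blue links and the graphs $Y_P$ all lie in $J-D$.

\emph{The red links.} Keep only the edges of $J$ that belong to $H'$, and identify each cluster to one terminal. The terminals of the resulting graph are $k$-edge-connected. Apply Lemma \ref{LeLinks} with $p=75$ and the even set $T+a+b$, and colour the resulting links red. A cluster avoids $A$, so the number of red links ending in it is positive, even, and at most 8.

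\emph{Inside the clusters.} Let $t_1,\ldots,t_h\in A_P$ be the endvertices of the red links in a cluster $P$, listed with multiplicity. We prescribe the red pairs $(t_1,t_j)$ for $2\leq j\leq h$. If two blue links end in $P$, we also prescribe their endvertices in $A_P$ as a blue pair. This gives between one and eight pairs.

At most 10 edges of $J\langle P\rangle$ belong to coloured links. Delete them to obtain $J_P$. The terminals of $J_P$ are 215-edge-connected in $J_P$, and $A_P$ is 215-edge-connected in $J_P-D$. Repeated use of Theorem \ref{ThPath} joins the prescribed pairs by edge-disjoint paths in $J_P-D$. Replace these by the trails of Lemma \ref{LeTrails}, and give each trail the colour of its pair. The graphs $J_P$ of different clusters are edge-disjoint, so no edge is used twice.

\emph{The tour.} The blue edges now form an $a$--$b$ trail in $J$. The red edges form a connected subgraph that contains all terminals outside the clusters, among them $a$, and its set of odd vertices is $T+a+b$. Together they cover all terminals. So their union $Z_0$ is a $T$-tour of $J$, and no vertex of $D$ is incident with both colours.

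Extend $Z_0$ to a $T$-tour $Z$ of $H_W$ by Lemma \ref{LeTour}. Let $B$ consist of the blue edges and the sets $E(H_R)$ for all large parts $R$ on the blue trail. Then $B$ is a region of $L(H)$. Such a part $R$ avoids $A$, and all edges of $Z$ at vertices of $H_R$ lie in $B$. Hence $\partial(B\cap Z)=a+b$, and $B$ is a witness.
\end{proof}

We can now prove Theorem \ref{ThHigh}.

\begin{proof}
Let $U$ be the set of vertices of degree at least $2m=908$. By Lemmas \ref{LeFrame} and \ref{LeFlexible}, it suffices to show that $U$ meets every edge and is $m$-solid. This is immediate if $H$ is $2m$-edge-connected. So let $L(H)$ be $K$-connected, where $K=2m^2+2m=413140$. The degrees of two adjacent vertices of $H$ sum to at least $K+2$, so $U$ meets every edge.

Let $\pi$ be a partition of $U$ with at least two parts. Let each crossing unit distribute weight 1 to the parts. An edge between terminals gives $1/2$ to each side. A star sends equal shares along its edges, each share being more than $1/(2m)$. We show that every part $P$ receives at least $m$.

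Every edge leaving $H_P$ brings $P$ at least $1/(2m)$. So we may assume that fewer than $2m^2$ edges leave $H_P$. As $L(H)$ is $K$-connected, one side of this cut spans no edge. That side contains a terminal $x$, and all edges at $x$ lie in the cut. Since $x$ has degree less than $2m^2$, its neighbours have degree greater than $2m$ and are terminals. So each of the at least $2m$ edges at $x$ brings $P$ the weight $1/2$. Therefore $e(\pi)\geq m|\pi|$, and $U$ is $m$-solid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AhTh} R. Aharoni, C. Thomassen, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, J. Graph Theory 13 (1989) 71--74.

\bibitem{BrFu} R.C. Brewster, D. Funk, On the hamiltonicity of line graphs of locally finite, 6-edge-connected graphs, J. Graph Theory 71 (2012) 182--191.

\bibitem{Ca} P.A. Catlin, A reduction method to find spanning Eulerian subgraphs, J. Graph Theory 12 (1988) 29--44.

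\bibitem{Di10} R. Diestel, Locally finite graphs with ends: a topological approach, arXiv:0912.4213.

\bibitem{Di16} R. Diestel, Graph Theory, 5th ed., Springer, 2016.

\bibitem{EdFu} J. Edmonds, D.R. Fulkerson, Transversals and matroid partition, J. Res. Nat. Bur. Standards 69B (1965) 147--153.

\bibitem{FrKiKr} A. Frank, T. Kir\'aly, M. Kriesell, On decomposing a hypergraph into $k$ connected sub-hypergraphs, Discrete Appl. Math. 131 (2003) 373--383.

\bibitem{Ge} A. Georgakopoulos, Infinite Hamilton cycles in squares of locally finite graphs, Adv. Math. 220 (2009) 670--705.

\bibitem{Ja} F. Jaeger, A note on sub-Eulerian graphs, J. Graph Theory 3 (1979) 91--93.

\bibitem{KuLiTh} A. K\"undgen, B. Li, C. Thomassen, Cycles through all finite vertex sets in infinite graphs, European J. Combin. 65 (2017) 259--275.

\bibitem{Le} F. Lehner, On spanning tree packings of highly edge connected graphs, J. Combin. Theory Ser. B 105 (2014) 93--126.

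\bibitem{Li} B. Li, Faithful subgraphs and Hamiltonian circles of infinite graphs, arXiv:1902.06402.

\bibitem{Ma78} W. Mader, A reduction method for edge-connectivity in graphs, Ann. Discrete Math. 3 (1978) 145--164.

\bibitem{Ma85} W. Mader, Paths in graphs, reducing the edge-connectivity only by two, Graphs Combin. 1 (1985) 81--89.

\bibitem{Ok} H. Okamura, Paths and edge-connectivity in graphs, J. Combin. Theory Ser. B 37 (1984) 151--172.

\bibitem{SiLa} M. Singh, L.C. Lau, Approximating minimum bounded degree spanning trees to within one of optimal, J. ACM 62 (2015), Article 1.

\bibitem{Zh} S. Zhan, On hamiltonian line graphs and connectivity, Discrete Math. 89 (1991) 89--95.

\end{thebibliography}

\end{document}
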